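\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tP}{\widetilde{\mathcal P}_+^\uparrow}
\newcommand{\SLC}{\mathrm{SL}(2,\CC)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\sw}{\mathsf w}
\newcommand{\Tr}{\operatorname{Tr}}
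\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Bisognano-Wichmann property\\ on nets of standard subspaces:\\ necessary and sufficient conditions, and a split counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a local Poincar\'e covariant net of standard subspaces on four-dimensional Minkowski space has the Bisognano-Wichmann property. For a net which is cyclic on a double cone, the property holds if and only if the modular group of a wedge commutes with the Pauli-Lubanski Casimir operator. It therefore holds for any mass spectrum, multiplicities and helicities, as long as each mass carries finitely many finite spins. For nets given on wedges only, we show that Morinelli's modularity condition is also necessary. Finally, we construct a Haag-Kastler net with a mass gap which satisfies energy nuclearity and the split property, but violates the Bisognano-Wichmann property, modular covariance and wedge duality. Variants of it violate the spin-statistics relation and particle-antiparticle symmetry.
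\end{abstract}

\section{Introduction}

In Algebraic Quantum Field Theory a model on $\RR^{1+3}$ is a local net $O\mapsto\cA(O)$ of von Neumann algebras, together with a positive energy representation $U$ of the Poincar\'e group and a vacuum vector $\Omega$ which is cyclic for the local algebras. Two one-parameter groups are attached to a wedge $W$: the boosts $\lambda_W$ preserving it, and the modular group of $(\cA(W),\Omega)$. The \textbf{Bisognano-Wichmann property (B-W)} identifies them:
\begin{equation}\label{eq:BW}
U(\lambda_W(2\pi t))=\Delta_W^{-it}.
\end{equation}
It holds for Wightman fields with finitely many components \cite{BiWi}. It implies \textbf{modular covariance},
\[
\Delta_W^{it}\cA(O)\Delta_W^{-it}=\cA(\lambda_W(-2\pi t)O),
\]
which in turn gives wedge duality, $\cA(W)'=\cA(W')$, and the PCT and spin-statistics theorems \cite{GL}. Since \eqref{eq:BW} only involves the real subspaces $H(W)=\overline{\cA(W)_{sa}\Omega}$, it can be studied for nets of standard subspaces.

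Morinelli \cite{Mo} calls a representation $U$ \emph{modular} if every $U$-covariant net on wedges satisfies \eqref{eq:BW}. He proved that an algebraic \emph{modularity condition} on $U$ is sufficient for this, and verified it for direct integrals of scalar representations. Dybalski and Morinelli \cite{DM} verified it for multiples of a pair of opposite integer helicities. Massive particles with spin were treated by Davidson \cite{Da} and Mund \cite{Mu}, under finite degeneracy at each mass and with localization in regions smaller than wedges. The recent general theorem of \cite{MNO} needs a spectral condition for a generating cone in the Lie algebra, which the Poincar\'e group does not provide.

On the negative side, infinite-component fields can violate \eqref{eq:BW} \cite{St,OT,LMR,Mo}, but the known examples of this kind are not split. The known counterexamples to modular covariance give up Lorentz covariance \cite{Yn}, the spectrum condition \cite{BDFS} or locality \cite{MN22}. Three questions are raised in \cite{Mo}: whether \eqref{eq:BW} has an algebraic proof for general spin without finite multiplicity, whether modular covariance can fail when all the basic axioms hold, and how \eqref{eq:BW} is related to the split property. Borchers and Yngvason \cite{BY} had asked whether nuclearity suffices for the PCT theorem. We address these questions with three results.

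The first is a criterion. By Borchers' theorem, $\Delta_W$ always commutes with the first Casimir operator of $U$, the mass. For nets which are cyclic on a double cone, we show that \textbf{B-W holds if and only if $\Delta_W$ commutes with the second Casimir operator} (Theorem \ref{thm:A}). This is automatic when each mass carries finitely many finite spins, whatever the mass spectrum, the multiplicities and the helicities (Corollary \ref{cor:A}). In the massive case localization in spacelike cones is enough. The idea is that the Pauli-Lubanski vector preserves localization, and that the modularity condition becomes true for every representation once two components of this vector are added to the symmetries of the wedge.

The second result concerns nets on wedges with no further localization. Here \textbf{the modularity condition is necessary as well as sufficient}, and we list the modular representations (Theorem \ref{thm:B}). A massive representation which is not scalar is never modular.

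The third result is that \textbf{neither the split property nor energy nuclearity implies B-W, modular covariance or wedge duality} (Theorem \ref{thm:C}). The example is a generalized free field of mass one in which each integer spin occurs exactly once, so the finiteness assumption in Corollary \ref{cor:A} cannot be dropped. We start from the tensor product nets of \cite{LMR,Mo} and pass to a subnet in which a state of high spin can be localized only at the price of high energy.

The paper is organized as follows. Sect.~2 fixes the setting. In Sect.~3 we extend the modularity condition, and in Sect.~4 we prove the criterion. Sect.~5 classifies the modular representations. Sect.~6 contains the split counterexamples, and Sect.~7 lists what remains open.

\section{One-particle nets}

\subsection{Standard subspaces}

All Hilbert spaces are separable. A closed real subspace $H\subset\cH$ is \textbf{cyclic} if $H+iH$ is dense, and \textbf{standard} if in addition $H\cap iH=\{0\}$. We put $H'=\{\xi:\im\langle\xi,H\rangle=0\}$. For standard $H$, the operator $S_H:\xi+i\eta\mapsto\xi-i\eta$ has polar decomposition $J_H\Delta_H^{1/2}$. Every pair $(J,\Delta)$ with $J$ a conjugation commuting with $\Delta^{it}$ comes from a unique $H$, and $H'$ corresponds to $(J,\Delta^{-1})$.

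\begin{lemma}\label{lem:std}
Let $H$ be standard.
\begin{itemize}
\item[(a)] A bounded operator $T$ commutes with $J_H$ and $\Delta_H$ if and only if $TH\subset H$ and $T^*H\subset H$.
\item[(b)] Let $e^{itQ}$ be a unitary group with $\pm Q\ge0$. Then $e^{itQ}H\subset H$ for all $t\geq0$ if and only if
\[
\Delta_H^{is}Q\Delta_H^{-is}=e^{\mp2\pi s}Q,\qquad J_HQJ_H=Q.
\]
\end{itemize}
\end{lemma}

For (a), the two inclusions say that $T$ commutes with $S_H$ and $S_H^*$. Part (b) is Borchers' theorem and its converse, see \cite{Lo,BGL}.

\subsection{The Poincar\'e group}\label{sect:P}

We write $\tP=\RR^4\rtimes G$ with $G=\SLC$, and use the metric $(+,-,-,-)$. The boosts and rotations along the $j$-th axis are $\lambda_j(t)=e^{t\sigma_j/2}$ and $r_j(\theta)=e^{i\theta\sigma_j/2}$. Unless it ranges over all wedges, $W$ is the wedge $\{x_3>|x_0|\}$. Its stabilizer $G_W^0\subset G$ is the group of diagonal matrices, and we set $G_W=\RR^4\rtimes G_W^0$. The rotation $\rho=r_1(\pi)$ maps $W$ onto $W'$ and satisfies $\rho d\rho^{-1}=d^{-1}$ for $d\in G_W^0$.

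Let $U$ be a unitary positive energy representation of $\tP$, with $U(a)=e^{ia\cdot P}$, mass operator $M$ and smooth vectors $\cH^\infty$. \emph{We always assume that the translation invariant vectors are $U$-invariant.} On their orthogonal complement, $U$ is a direct integral $\int U_m\,d\mu(m)$. Here $U_m$ acts on the square integrable sections of a homogeneous Hilbert bundle over the mass shell $\Omega_m$ \cite{Va}. The stabilizer $L_p\subset G$ of $p$ acts on the fibre $\cK_p$ by a unitary representation $\sigma_p$, in general reducible. The group $L_p$ is connected, with Lie algebra $\mathfrak{su}(2)$ for $m>0$ and $\mathfrak e(2)$ for $m=0$. The irreducible representation of mass $m>0$ and spin $s$ is denoted by $U_{m,s}$.

For $v\in\RR^4$, let $X(v,p)\in\mathrm{Lie}(L_p)$ be the Hodge dual of $v\wedge p$. The \textbf{Pauli-Lubanski vector} $\sw$ acts in the fibre over $p$ by
\[
v\cdot\sw=-i\,d\sigma_p(X(v,p)).
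\]
On $\cH^\infty$ this is a \emph{real} quadratic polynomial in the skew-adjoint generators $dU(Y)$. The Casimir operator $\sC=-\sw\cdot\sw$ is positive, and its spectral projections are central in $U(\tP)''$. It equals $m^2s(s+1)$ in $U_{m,s}$, zero in the finite helicity representations, and $\kappa^2>0$ in the infinite spin representations.

\subsection{Nets}

As in \cite{Mo}, a \textbf{net} $(U,H)$ assigns a cyclic closed real subspace $H(W)$ to each wedge, with the following properties:
\begin{enumerate}
\item \textbf{Isotony:} $H(W_1)\subset H(W_2)$ for $W_1\subset W_2$.
\item \textbf{Covariance:} $U(g)H(W)=H(gW)$.
\item \textbf{Twisted locality:} $BH(W')\subset H(W)'$. Here $B=(1+i\Gamma)/(1+i)$, and $\Gamma\in U(\tP)'$ is a self-adjoint unitary preserving every $H(W)$.
\end{enumerate}
The subspaces $H(W)$ are then standard. \textbf{Duality} means equality in 3. For a region $O$ we put $H(O)=\bigcap_{W\supset O}H(W)$. We write $J,\Delta$ for the modular data of the fixed wedge $W$, and
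\[
Z(t)=\Delta^{it}U(\lambda_3(2\pi t)).
\]
Thus B-W means $Z=1$.

\begin{proposition}[{\cite[Props.~3.1, 3.2]{Mo}}]\label{prop:Mo}
$Z$ is a one-parameter group in $U(G_W)'$. If it commutes with $U(\rho)$, then B-W and duality hold.
\end{proposition}

In particular B-W implies duality, and $U$ is modular if it satisfies the \textbf{modularity condition}
\begin{equation}\tag{MC}\label{MC}
U(\rho)\in U(G_W)''.
\end{equation}

A projection $E\in U(\tP)'$ \textbf{reduces} the net if it commutes with $\Gamma$ and preserves $H(W)$. Then $EH$ is a net on $E\cH$ with modular operator $\Delta|_{E\cH}$. Put $P_\perp=(P_1,P_2)$. By Lemma \ref{lem:std}, real bounded functions of $M$ and of $|P_\perp|$ commute with $J$ and $\Delta$, so they preserve $H(W)$. Hence the spectral projections of $M$ reduce the net. So does the projection onto $\ker|P_\perp|$, which is the space of translation invariant vectors. On that space $U(\rho)=1$, so B-W holds there.

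\section{An extended modularity condition}\label{sect:ext}

In this section $U$ has no translation invariant vectors. For $x=(m,r)$ with $m\ge0$ and $r>0$, put
\[
p_x=(\sqrt{m^2+r^2},r,0,0),
\]
and write $\cK_x,L_x,\sigma_x$ for the data at $p_x$. Note that $\rho\in L_x$. We set $u_x=\sigma_x(\rho)$, so that $u_x^2=\sigma_x(-1)$.

The $G_W^0$-orbits of the points $p_{(m,r)}$ fill $\Omega_m$ up to a null set, and $G_W^0/\{\pm1\}$ acts simply transitively on each of them. Transporting the fibres back to $p_x$ gives
\[
\cH=\int^\oplus\{\psi\in L^2(G_W^0,\cK_x):\psi(-d)=u_x^2\psi(d)\}\,d\mu(m)\,r\,dr.
\]
In this picture, for $a\in\RR^4$ and $d'\in G_W^0$,
\begin{equation}\label{eq:model}
\begin{gathered}
(U(a)\psi)(d)=e^{ia\cdot dp_x}\psi(d),\qquad (U(d')\psi)(d)=\psi(d'^{-1}d),\\
(U(\rho)\psi)(d)=u_x\psi(d^{-1}).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:comm}
$U(G_W)'$ consists of the operators $\psi(d)\mapsto z_x\psi(d)$, where $z_x$ is a bounded measurable field commuting with $u_x^2$. Conjugation by $U(\rho)$ replaces $z_x$ by $u_xz_xu_x^{-1}$.
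\end{lemma}
\begin{proof}
An operator commuting with the translations is decomposable with respect to the momentum. If it also commutes with $U(G_W^0)$, it is constant along the orbits. The rest follows from \eqref{eq:model}.
\end{proof}

Let $\ell_\pm=(1,0,0,\pm1)$. We define the self-adjoint decomposable operators
\[
h_\pm=\frac{\ell_\pm\cdot\sw}{\ell_\pm\cdot P}.
\]
The element $X_\pm(p)=X(\ell_\pm,p)/(\ell_\pm\cdot p)$ generates the rotations of the spacelike plane $\{\ell_\pm,p\}^\perp$ at unit speed. Thus $\|h_\pm\|=s$ in $U_{m,s}$, and in a finite helicity representation $h_\pm$ is the helicity. Since $G_W^0$ only rescales $\ell_\pm$, we have $e^{i\alpha h_\pm}\in U(G_W)'$, with field $\sigma_x(\exp\alpha X_\pm(p_x))$.

\begin{proposition}\label{prop:ext}
For every $U$,
\[
U(\rho)\in\big(U(G_W)\cup\{e^{i\alpha h_+},e^{i\alpha h_-}:\alpha\in\RR\}\big)''.
\]
Hence a net satisfies B-W as soon as $e^{i\alpha h_\pm}H(W)=H(W)$ for all $\alpha$.
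\end{proposition}
\begin{proof}
Since $r>0$, the vectors $\ell_+,\ell_-,p_x$ are linearly independent, and hence so are $X_+(p_x)$ and $X_-(p_x)$. Two independent elements generate $\mathfrak{su}(2)$. Two independent rotation generators also generate $\mathfrak e(2)$: their span contains a nonzero translation, and a commutator gives a second one.

So a field $z_x$ that commutes with $e^{i\alpha h_\pm}$ commutes with $\sigma_x(L_x)$ for almost every $x$, and in particular with $u_x$. Lemma \ref{lem:comm} gives the first claim. If $e^{i\alpha h_\pm}$ preserves $H(W)$, it commutes with $\Delta$ and therefore with $Z$. Then $Z$ commutes with $U(\rho)$, and Proposition \ref{prop:Mo} applies.
\end{proof}

\section{The case of arbitrary spin}

We now use localization in regions smaller than wedges. The first notion below is taken from \cite{MN24}.

\begin{definition}
A net is \textbf{regular} if
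\[
H_N=\{\xi:U(g)\xi\in H(W)\text{ for all }g\in N\}
\]
is cyclic for some open neighbourhood $N$ of $1\in\tP$. It is \textbf{cyclic on a double cone} if $H(O)$ is cyclic for some double cone $O$.
\end{definition}

A net is regular if $H(C)$ is cyclic for a region $C$ with $gC\subset W$ for all $g$ near $1$, such as a double cone or a narrow spacelike cone. Both properties pass to reduced nets.

By a \textbf{local domain} we mean an isotone covariant family of real subspaces $D(W)\subset H(W)\cap\cH^\infty$ which have cyclic closures $H_D(W)$ and are invariant under $\Gamma$ and under all $dU(Y)$. Then $(U,H_D)$ is a net, and $D(W)$ is invariant under $v\cdot\sw$ and $\sC$. We use two examples.
\begin{itemize}
\item[(D1)] For a regular net, $D(W)$ is the set of smooth vectors $\xi$ with $U(g)\xi\in H(W)$ for all $g$ in some neighbourhood of $1$. It contains $U(f)H_N$ for every real $f\in C_c^\infty(N)$.
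\item[(D2)] For a net cyclic on a double cone, $D(W)$ is the real span of the smooth vectors in the spaces $H(O)$, where $O$ runs through the double cones with $\overline O\subset W$. By smearing, $H_D(W)$ contains these $H(O)$.
\end{itemize}
In both cases invariance under $dU(Y)$ follows by taking difference quotients, because the spaces $H(W)$ are real and closed.

Let $\chi_\epsilon$ be the spectral projection of $|P_\perp|$ for $[\epsilon,\infty)$.

\begin{lemma}\label{lem:key}
Let $U$ have no translation invariant vectors, let $D$ be a local domain and let $\alpha_0>0$. Suppose that the vectors $\xi\in D(W)$ with
\[
\sum_n\frac{\alpha_0^n}{n!}\|h_\pm^n\chi_\epsilon\xi\|<\infty\qquad\text{for all }\epsilon>0
\]
span a dense real subspace of $H_D(W)$. Then $(U,H)$ satisfies B-W.
\end{lemma}
\begin{proof}
Fix a sign and put $Q=\ell_\pm\cdot P$, a positive operator with trivial kernel. Since $\pm\ell_\pm\in\overline W$, the operator
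\[
(\delta\mp iQ)^{-1}=\int_0^\infty e^{-\delta t}U(\pm t\ell_\pm)\,dt,\qquad\delta>0,
\]
preserves $H_D(W)$. So does $\chi_\epsilon$. For $\xi$ as in the statement, $H_D(W)$ therefore contains
\[
(\delta\mp iQ)^{-n}\chi_\epsilon(\ell_\pm\cdot\sw)^n\xi=\Big(\frac{Q}{\delta\mp iQ}\Big)^nh_\pm^n\chi_\epsilon\xi,
\]
which tends to $(\pm ih_\pm)^n\chi_\epsilon\xi$ as $\delta\to0$. Summing the exponential series and letting $\epsilon\to0$, we get $e^{i\alpha h_\pm}\xi\in H_D(W)$ for $|\alpha|\le\alpha_0$. Hence $H_D(W)$ is invariant under the groups $e^{i\alpha h_\pm}$.

By Proposition \ref{prop:ext}, $(U,H_D)$ satisfies B-W, and so duality. Then
\[
H_D(W)\subset H(W)\subset(BH(W'))'\subset(BH_D(W'))'=H_D(W),
\]
so $H=H_D$.
\end{proof}

\begin{proposition}\label{prop:bdd}
Let $U$ have no translation invariant vectors. Then B-W holds in each of the following cases.
\begin{itemize}
\item[(a)] The net is regular and $h_\pm$ are bounded.
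\item[(b)] The net is cyclic on a double cone, $M=0$ and $\sC$ is bounded.
\end{itemize}
\end{proposition}
\begin{proof}
Case (a) is Lemma \ref{lem:key} with (D1).

For (b) we use (D2). Let $O$ be a double cone with $\overline O\subset W$, and let $q$ be the future unit vector along its time axis. The stabilizer of $O$ in $\tP$ is isomorphic to $\SU$. Since $\SU$ has real characters, its isotypic projections preserve $H(O)\cap\cH^\infty$. So the vectors $\xi\in H(O)\cap\cH^\infty$ of a single type $j$ are total in $H_D(W)$, as $O$ and $j$ vary.

Fix such a $\xi$. In the rest frame of $q$, the operator $h_q=q\cdot\sw/q\cdot P$ is the component of the angular momentum along the momentum. Hence $\xi$ lies in the spectral subspace $|h_q|\le j$, and so does $\chi_\epsilon\xi$. In the fibre over $p$ we have
\[
h_\pm=h_q+e\cdot\sw,\qquad e=\frac{\ell_\pm}{\ell_\pm\cdot p}-\frac q{q\cdot p}.
\]
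Since $e\cdot p=0$, the operator $e\cdot\sw$ represents a translation generator of $\mathfrak e(2)$. It changes $h_q$ by $\pm1$, and its norm is at most $\|\sC\|^{1/2}(-e\cdot e)^{1/2}$. There is $c>0$ with $q\cdot p\ge c\,\ell_\mp\cdot p$ on $\Omega_0$, and $(\ell_+\cdot p)(\ell_-\cdot p)=|p_\perp|^2$. Therefore
\[
-e\cdot e\le\frac{2\,\ell_\pm\cdot q}{(\ell_\pm\cdot p)(q\cdot p)}\le\frac{2\,\ell_\pm\cdot q}{c\,|p_\perp|^2}.
\]
So $e\cdot\sw$ is bounded by some constant $b$ on the range of $\chi_\epsilon$, and
\[
\|h_\pm^n\chi_\epsilon\xi\|\le(j+b)(j+b+1)\cdots(j+b+n-1)\|\xi\|.
\]
Lemma \ref{lem:key} applies with $\alpha_0=1/2$.
\end{proof}

\begin{lemma}\label{lem:red}
If the net is regular and $\Delta^{it}$ commutes with $\sC$, then the spectral projections of $\sC$ reduce the net.
\end{lemma}
\begin{proof}
Take $D(W)$ as in (D1), and let $f\in C_c^\infty(N)$ be real. The operator $U(f)$ is bounded from $\cH$ into the domain of $\sC$ with its graph norm. Since $H_N$ is cyclic, the graph closure of $D(W)+iD(W)$ contains $U(f)\cH$. Letting $f$ run through an approximate identity shows that $D(W)+iD(W)$ is a core for $\sC$.

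For $\xi\in D(W)$, both $\xi$ and $\sC\xi$ lie in $H(W)$. Thus $\Delta^{1/2}\xi=J\xi$ and $\Delta^{1/2}\sC\xi=J\sC\xi$. If $E$ is the spectral projection of $\sC$ for a bounded set, then
\[
\sC EJ\xi=\sC E\Delta^{1/2}\xi=E\Delta^{1/2}\sC\xi=EJ\sC\xi.
\]
Letting $E\to1$ gives $\sC J\xi=J\sC\xi$, and so $J\sC J=\sC$. Now apply Lemma \ref{lem:std}(a).
\end{proof}

\begin{theorem}\label{thm:A}
Let $(U,H)$ be a net which is cyclic on a double cone. The following are equivalent.
\begin{itemize}
\item[(i)] B-W holds, and with it duality.
\item[(ii)] The modular group of a wedge commutes with $\sC$.
\item[(iii)] There are reducing projections $E_n\uparrow1$ such that each $\sC E_n$ is bounded.
\end{itemize}
The same is true for a regular net whose massless part, if present, is a direct sum of finite helicity representations with bounded helicities.
\end{theorem}
\begin{proof}
(i) implies (ii) because $\sC$ commutes with $U$, and (ii) implies (iii) by Lemma \ref{lem:red}.

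Assume (iii). By reduction we may suppose that $\sC$ is bounded and that there are no translation invariant vectors. On the spectral subspace $M\ge\epsilon$ the spin is bounded, so Proposition \ref{prop:bdd}(a) gives $Z=1$ there. On $\ker M$ we use Proposition \ref{prop:bdd}(b), or (a) under the alternative hypothesis. These subspaces are total.
\end{proof}

\begin{corollary}\label{cor:A}
Let $(U,H)$ be as in Theorem \ref{thm:A}. Suppose that $\sC$ is bounded in $U_m$ for $\mu$-almost every $m$. That is, each positive mass carries finitely many spins, and the infinite spin parameter, if it occurs, is bounded. Then B-W and duality hold.
\end{corollary}
\begin{proof}
Let $E_n$ be the spectral projection of $M$ for the set of masses at which $\|\sC\|\le n$. Then (iii) holds.
\end{proof}

\begin{remark}
The corollary puts no condition on the mass spectrum or on the multiplicities, and the number of spins may be an unbounded function of the mass. For nets cyclic on a double cone the helicities are arbitrary too.

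Theorem \ref{thm:A} applies to any Haag-Kastler net in the vacuum sector through $H(W)=\overline{\cA(W)_{sa}\Omega}$, with no assumption of asymptotic completeness. Corollary \ref{cor:A} then gives \eqref{eq:BW} on every mass eigenspace with finitely many finite spins. This one-particle statement is the input of the scattering arguments in \cite{Mu,DM}.
\end{remark}

\section{Modular representations}

We return to nets on wedges without regularity. The translation invariant vectors affect neither modularity nor \eqref{MC}, so we omit them.

The representation $U$ is the direct sum of its massless part and of pieces $\int U_{m,s}\,d\mu(m)$ with $s$ fixed. On each such summand we identify the fibres $\cK_x$ by means of the boosts $\lambda_1$, which commute with $\rho$. Then $\cK=\cK_x$ and $u=u_x$ do not depend on $x$. The eigenvalues of $u$ are the numbers $e^{i\pi k}$, where $k$ runs through the weights of the rotations $r_1$ in $\cK$. These weights are:
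\begin{itemize}
\item $-s,-s+1,\dots,s$ for spin $s$;
\item a single number, the helicity, for finite helicity;
\item all of $\ZZ$ or all of $\ZZ+\frac12$ for infinite spin.
\end{itemize}

\begin{lemma}\label{lem:constr}
Consider one summand. Let $\gamma$ be a self-adjoint unitary on $\cK$ commuting with the little group, $c$ an anti-unitary and $y$ a bounded skew-adjoint operator. Suppose that $\gamma,c,y$ commute and that
\begin{equation}\label{eq:data}
c^2=u^2,\qquad ucu^{-1}=\gamma u^2c,\qquad uyu^{-1}=-y.
\end{equation}
Then there is a net satisfying duality for which $Z(t)$ has the field $e^{ty}$.
\end{lemma}
\begin{proof}
Let $\Gamma$, $\Theta$ and $Y$ be the pointwise actions of $\gamma$, $c$ and $y$ in \eqref{eq:model}. Then $\Gamma\in U(\tP)'$. The operator $\Theta$ commutes with $U(G_W^0)$ and satisfies $\Theta U(a)\Theta^{-1}=U(-a)$ and $\Theta^2=U(r_3(2\pi))$. Put
\[
J=\Theta U(r_3(-\pi)),\qquad\Delta^{it}=e^{tY}U(\lambda_3(-2\pi t)).
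\]
Then $J$ is a conjugation commuting with $\Delta^{it}$, so the pair defines a standard subspace $H$.

By Lemma \ref{lem:std}(a), $H$ is invariant under $\Gamma$, $U(G_W^0)$ and the transverse translations. By Lemma \ref{lem:std}(b), $U(a)H\subset H$ for $a\in\overline W$. So $H(gW)=U(g)H$ is well defined and isotone. From \eqref{eq:data},
\[
U(\rho)\Delta U(\rho)^*=\Delta^{-1},\qquad U(\rho)JU(\rho)^*=\Gamma J.
\]
Since $JB^*=BJ$ and $B^2=\Gamma$, the modular data of $BH(W')$ are $(J,\Delta^{-1})$. Hence $BH(W')=H(W)'$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $U$ carry at least one net. The following are equivalent.
\begin{itemize}
\item[(i)] $U$ is modular.
\item[(ii)] $U$ satisfies \eqref{MC}.
\item[(iii)] The massive part of $U$ is scalar, infinite spin does not occur, and no two helicities in $U$ differ by an odd integer.
\end{itemize}
If these conditions fail, $U$ carries a net which satisfies duality but not B-W.
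\end{theorem}
\begin{proof}
By Lemma \ref{lem:comm}, \eqref{MC} holds if and only if almost every $u_x$ is scalar on each eigenspace of $u_x^2$. This means that $u_x$ has no pair of eigenvalues $\pm\lambda$, which is (iii) by the list of weights. Proposition \ref{prop:Mo} shows that (ii) implies (i).

Suppose that (iii) fails. On each summand we choose an orthonormal basis of eigenvectors of $u$ and divide it into blocks. Let $\mathsf k$ be complex conjugation in this basis, and let $\mathsf j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Each of the following blocks satisfies \eqref{eq:data}, with $\gamma,c,y$ commuting.
\[
\begin{array}{c|c|c|c|c}
\text{type}&u&\gamma&c&y\\\hline
1&\pm1&1&\mathsf k&0\\
2&\mathrm{diag}(1,-1)&1&\mathsf k&\mathsf j\\
3&\mathrm{diag}(i,-i)&-1&\mathsf{jk}&\mathsf j\\
4&\pm\,\mathrm{diag}(i,i)&1&\mathsf{jk}&0
\end{array}
\]
In types 1 to 3 we have $\gamma=u^2$, which commutes with the little group. These types suffice whenever the eigenvalues $i$ and $-i$ of $u$ have the same multiplicity. This is the case in the massive summands, and in the massless one if half-integer infinite spin occurs.

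In the remaining case, $\ker(u^2+1)$ is a direct sum of one-dimensional representations of the little group. We take the basis adapted to this sum, so that every diagonal $\gamma$ is allowed. It remains to check that this part of the basis can be divided into pairs. Take any net for $U$. By Lemma \ref{lem:std}, the anti-unitary $JU(r_3(\pi))$ commutes with $U(G_W^0)$ and with real functions of $P$, and its square is $U(r_3(2\pi))$. As in Lemma \ref{lem:comm}, it is given by anti-unitaries $c_x$ on $\cK_x$ with $c_x^2=u_x^2$. Hence $\dim\ker(u^2+1)$ is even or infinite. Any pairing gives blocks of types 3 and 4.

Since $u$ has a pair of eigenvalues $\pm\lambda$ in some summand, we can arrange that a block of type 2 or 3 occurs. The direct sum of the nets from Lemma \ref{lem:constr} then satisfies duality and has $Z\ne1$.
\end{proof}

\begin{remark}
The proof shows that $U$ carries a net unless its massless half-integer part is a sum of a finite odd number of helicity representations. In particular a single integer helicity carries a net on wedges, so the obstruction in \cite[Remark 4.5]{Mo} needs a localization assumption such as regularity. For $U_{m,s}$ with $s>0$ we obtain nets without B-W, which shows that regularity cannot be removed from Corollary \ref{cor:A}.
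\end{remark}

\section{Split counterexamples}

Let $V$ be a unitary representation of $G$ on $\cK$ which is a finite direct sum of nontrivial irreducible representations. Assume that $V$ commutes with a conjugation, and let $K\subset\cK$ be the real subspace of fixed vectors. Each spin occurs in $V|_{\SU}$ with multiplicity at most the number of summands, and $V$ has no finite-dimensional subrepresentation \cite{Ru}.

Throughout this section the mass is $1$ and $\Gamma=1$. For $p\in\Omega_1$, let $E_s(p)$ be the finite rank projection onto the spin $s$ part of $V|_{L_p}$, and put $\sS(p)=\sum_ssE_s(p)$. We write $E_s$ and $\sS$ for the corresponding decomposable operators, and $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$.

\subsection{The construction}

Let $\cE_n(p)\subset(\CC^4)^{\otimes n}$ be the space of symmetric traceless tensors orthogonal to $p$ in each index. With $(-1)^n$ times the Minkowski contraction as scalar product, it is the spin $n$ representation of $L_p$. The projection $\Pi_n(p)$ onto $\cE_n(p)$ is an even real polynomial in $p$. Let $\cH_n$ be the space of square integrable sections of $\cK\otimes\cE_n$ over $\Omega_1$, and put $\hat\cH=\bigoplus_{n\ge0}\cH_n$.

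Two representations of $\tP$ act on $\hat\cH$. The first, $U_0$, is the natural action on tensor fields and is trivial on $\cK$. On $\cH_n$ it is a multiple of $U_{1,n}$. The second is
\[
U(a,g)=V(g)U_0(a,g).
\]
On $\cH_0$ we have $U=V\otimes U_{1,0}$.

Let $H_n(W)$ be the closure of the set of sections $\Pi_n\hat\varphi$, where $\varphi$ lies in the algebraic tensor product $C_c^\infty(W,\RR)\otimes K\otimes(\RR^4)^{\otimes n}$. This is the net of a multiplet of free fields of spin $n$. Since $\Pi_n\hat\varphi$ is itself the Fourier transform of a real test function supported in $\operatorname{supp}\varphi$, locality and cyclicity on double cones follow componentwise from the scalar case. By Corollary \ref{cor:A}, each $H_n$ satisfies B-W with respect to $U_0$. So does $\hat H=\bigoplus_nH_n$, which is also $U$-covariant.

Let $\sw(p)$ be the Pauli-Lubanski vector of $V\otimes U_{1,0}$ in the fibre $\cK$ over $p$. It is orthogonal to $p$. It is linear in $ip$, with coefficients in $dV(\mathrm{Lie}\,G)$, and in the rest frame of $p$ it is the spin vector $(0,S_1,S_2,S_3)$. Define
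\[
T_n(p)v=\Pi_n(p)\big(\sw^{\mu_1}(p)\cdots\sw^{\mu_n}(p)v\big)_{\mu_1\dots\mu_n}\in\cK\otimes\cE_n(p).
\]
These maps are covariant for $U$ and commute with $E_s(p)$.

\begin{lemma}\label{lem:t}
We have $T_n^*T_n=t_n(\sS)$, where
\[
t_n(s)=\frac{2n+1}{2s+1}\,\frac{n!^2}{2^n}\binom{2s+n+1}{2n+1}\le(s(s+1))^n .
\]
In particular $t_0=1$, $t_1(s)=s(s+1)$, and $t_n(s)=0$ for $n>2s$. Moreover
\[
t_{n+1}(s)\ge\tfrac14s^2\,t_n(s)\qquad\text{for }n\le s.
\]
\end{lemma}
\begin{proof}
Work in the rest frame, in an irreducible subspace of spin $s$. By Schur's lemma $T_n^*T_n$ is a scalar $t_n(s)$. Dropping $\Pi_n$ gives the upper bound.

Again by Schur's lemma, the $2n+1$ components of $T_n$ in an orthonormal basis of $\cE_n$ have the same Hilbert-Schmidt norm. One of these components is $2^{-n/2}S_+^n$, where $S_+=S_1+iS_2$. Its norm is computed from
\[
\Tr (S_+^*)^nS_+^n=n!^2\sum_{k=-s}^s\binom{s-k}n\binom{s+k+n}n=n!^2\binom{2s+n+1}{2n+1}.
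\]
This gives the formula. For $n\le s$ it yields
\[
\frac{t_{n+1}(s)}{t_n(s)}=\frac{(n+1)(2s+n+2)(2s-n)}{4(2n+1)}\ge\frac{s^2}4.\qedhere
\]
\end{proof}

Put
\[
T=\bigoplus_nn!^{-4}\,T_n:\cH_0\to\hat\cH,\qquad F(s)=\sum_nn!^{-8}\,t_n(s)\ge1+s(s+1).
\]
We regard $T$ as a closed operator, with $T^*T=F(\sS)$. Then $\iota=TF(\sS)^{-1/2}$ is an isometric intertwiner for $U$. Its range $\cH$ will be our one-particle space. Thus
\begin{equation}\label{eq:spins}
U|_\cH\simeq V\otimes U_{1,0}\simeq\bigoplus_sd_s\,U_{1,s},
\end{equation}
where $d_s$ is the multiplicity of spin $s$ in $V|_{\SU}$, a bounded sequence.

Let $K^\omega$ be the space of analytic vectors of $V$ in $K$. It is dense in $K$ and invariant under $V$ and $dV$. For $v\in K^\omega$ and a basis $Y_j$ of the Lie algebra, one has $\|dV(Y_{j_1})\cdots dV(Y_{j_n})v\|\le C^{n+1}n!$, see \cite{Ne}. Let $\mathcal G$ be the Gevrey class of real compactly supported functions with $\sup|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^2$ for some $C$. It is Poincar\'e invariant and admits partitions of unity.

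For $v\in K^\omega$ and $f\in\mathcal G$ we have, with suitable constants,
\[
\|T_n(p)v\|^2\le\langle v,(-\sw(p)\cdot\sw(p))^nv\rangle\le C^{2n+1}p_0^{2n}\,n!^2,\qquad
\|p_0^n\hat f\|_{L^2(\Omega_1)}\le C^{n+1}n!^2 .
\]
So $\|T_n(v\otimes\hat f)\|\le C^{n+1}n!^3$, and $v\otimes\hat f$ lies in the domain of $T$. We define
\[
H(W)=\overline{\operatorname{span}_\RR}\,\{T(v\otimes\hat f):v\in K^\omega,\ f\in\mathcal G,\ \operatorname{supp}f\subset W\}\subset\cH.
\]

\begin{proposition}\label{prop:net}
$(U|_\cH,H)$ is a net with $H(W)\subset\hat H(W)$. Every double cone subspace $H(O)$ is cyclic in $\cH$, and $H(W)$ is generated by the $H(O)$ with $O\subset W$. Duality fails.
\end{proposition}
\begin{proof}
The map $T_n(p)$ is a polynomial in $ip$ whose coefficients preserve $K^\omega$. Hence $T_n(v\otimes\hat f)\in H_n(W)$ if $\operatorname{supp}f\subset W$. This gives $H(W)\subset\hat H(W)$, and with it locality. Isotony and covariance are clear. The generation property follows from a partition of unity.

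Let $\cH'\subset\cH$ be the closed complex span of the vectors $T(v\otimes\hat f)$ with $\operatorname{supp}f\subset O$. By the Reeh-Schlieder argument $\cH'$ is translation invariant. By a partition of unity it then contains these vectors for all $f\in\mathcal G$, so it is $U$-invariant. It is therefore invariant under the spin projections $\iota E_s\iota^*$, and contains all the vectors $F(s)^{1/2}\iota E_s(v\otimes\hat f)$. These are total in $\cH$. So $H(O)$ is cyclic.

Suppose that duality holds. Let $\pi:\cH\to\cH_0$ be the zeroth component. Then $\pi H(W)\subset H_0(W)$ and $\pi\iota=F(\sS)^{-1/2}$. For $\phi\in H_0(W)$ and $\eta\in H(W')$, the number $\langle\eta,\pi^*\phi\rangle=\langle\pi\eta,\phi\rangle$ is real. By duality, $\pi^*\phi\in H(W)$. Thus $\pi\pi^*=F(\sS)^{-1}$ preserves $H_0(W)$ for every wedge.

By Lemma \ref{lem:std}(a) and B-W for $H_0$, the operator $F(\sS)^{-1}$ commutes with all boosts in $U_0$, hence with $U_0(G)$. It also commutes with $U(G)$, and therefore with $V(G)$. So for almost every $p$ the nonzero compact operator $F(\sS(p))^{-1}$ commutes with $V$. This is impossible, because $V$ has no finite-dimensional subrepresentation.
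\end{proof}

\subsection{The phase space estimate}

For a unitary representation of a Lie group and a basis $Y_j$ of its Lie algebra, let $\sN=1-\sum_jdU(Y_j)^2$. We use two standard facts.
\begin{itemize}
\item Every element of order at most $2k$ in the enveloping algebra is bounded relative to $\sN^k$ \cite{Ne}.
\item A vector is smooth if it is smooth for each one-parameter group $\exp tY_j$ \cite[Theorem 1.1]{Go}. By the open mapping theorem, the seminorms $\|dU(Y_j)^k\psi\|$ then define the topology of the space of smooth vectors.
\end{itemize}

\begin{lemma}\label{lem:trace}
For the representation \eqref{eq:spins}, $\sN^{-5}$ is of trace class.
\end{lemma}
\begin{proof}
Let $e_0=(1,0,0,0)$. Let $\tP$ act on $L^2(G)$ by left translations and by multiplication with $e^{ia\cdot ge_0}$. This representation is $\bigoplus_s(2s+1)U_{1,s}$, so a finite multiple of it contains \eqref{eq:spins}. It is enough to treat $L^2(G)$.

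There $\sN=1+\cL+|ge_0|^2$, where $\cL$ is a right invariant Laplacian and $|\cdot|$ is a Euclidean norm. The heat kernel of $\cL$ has a constant value $k_t$ on the diagonal. This value decreases with $t$ and is $O(t^{-3})$ as $t\to0$, because $\dim G=6$. By the Golden-Thompson inequality,
\[
\Tr e^{-t\sN}\le e^{-t}k_t\int_Ge^{-t|ge_0|^2}dg\le Ce^{-t}(1+t^{-4}).
\]
Multiply by $t^4$ and integrate over $t>0$.
\end{proof}

\begin{proposition}\label{prop:nuc}
For each double cone $O$ there are $C$ and $N$ such that, for $0<\beta\le1$, the real linear map $e^{-\beta P_0}:H(O)\to\cH$ has trace norm at most $C\beta^{-N}$.
\end{proposition}
\begin{proof}
Let $\xi\in H(O)$ be a unit vector and put $\psi=e^{-\beta P_0}\xi$. We call a quantity \emph{tame} if it is bounded by $C\beta^{-N}$, with $C$ and $N$ independent of $\xi$ and $\beta$. For instance, $\|P_\mu^k\psi\|$ is tame. By Lemma \ref{lem:trace} it suffices to show that $\|\sN^5\psi\|$ is tame, where $\sN$ refers to $U$.

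\emph{Step 1: the generators of $U_0$.} Here we compare the modular group with the Hamiltonian, in the spirit of \cite{BDL}. Let $W$ be any wedge whose edge contains the origin. Let $\lambda$ be its boost group and write $U_0(\lambda(t))=e^{it\sK_0}$. Choose $a$ with $O+a\subset W$ and $O-a\subset W'$.

Since $U_0(a)\xi\in\hat H(W)$ and $\hat H$ satisfies B-W for $U_0$, the function $t\mapsto U_0(\lambda(t))U_0(a)\xi$ extends analytically to the strip $0\le\im t\le\pi$, with norm at most $1$. Now
\[
U_0(\lambda(t))\psi=e^{iP\cdot\lambda(t)(i\beta e_0-a)}\,U_0(\lambda(t))U_0(a)\xi .
\]
At $t=iy$, the imaginary part of $\lambda(t)(i\beta e_0-a)$ is $\beta e_0+O(|y|)$. So it lies in the open forward cone for $|\im t|\le c\beta$, where $c>0$ depends only on $W$ and $a$. There the first factor is an analytic family of contractions. The same argument with $W'$ and $-a$ covers negative $\im t$. Hence
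\[
\|e^{\pm c\beta\sK_0}\psi\|\le1,
\]
and $\|\sK_0^k\psi\|$ is tame for every $k$.

Such boosts, together with the translations, span the Lie algebra of $\tP$. By the second fact above, $\|dU_0(Y)\psi\|$ is tame for every $Y$ in the enveloping algebra. Let $\mathsf n$ be the operator equal to $n$ on $\cH_n$. The Casimir operator of $U_0$ is $\mathsf n(\mathsf n+1)$. So $\|(1+\mathsf n)^k\psi\|$ is tame for every $k$.

\emph{Step 2: the spin of $V$.} Since $\psi$ lies in the range of $\iota$, the component of $E_s\psi$ in $\cH_n$ has squared norm $w_n(s)\|E_s\psi\|^2$, where
\[
w_n(s)=n!^{-8}\,t_n(s)/F(s),\qquad\sum_nw_n(s)=1.
\]
Let $n_s$ be the integer part of $(s/2)^{1/4}$. By Lemma \ref{lem:t}, for $n<n_s$ we have
\[
\frac{w_{n+1}(s)}{w_n(s)}\ge\frac{s^2}{4(n+1)^8}\ge1.
\]
So the indices $n\ge n_s/2$ carry at least half of the total weight, and
\[
\sum_nw_n(s)(1+n)^{8k}\ge\tfrac12(1+n_s/2)^{8k}\ge c_k(1+s)^{2k}
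\]
for some $c_k>0$. Therefore
\[
\|(1+\sS)^k\psi\|\le c_k^{-1/2}\|(1+\mathsf n)^{4k}\psi\|
\]
is tame for every $k$.

\emph{Step 3: the generators of $U$.} The quadratic Casimir operator of $G$ is scalar on each irreducible summand of $V$. So the Laplacian of $V$ in the standard basis differs from $2\sS(e_0)(\sS(e_0)+1)$ by a bounded operator commuting with $V$. By the first fact above,
\[
\|dV(Y)^kv\|\le C_k|Y|^k\|(1+\sS(e_0))^{2k}v\|
\]
for $Y\in\mathrm{Lie}\,G$. The boost taking $e_0$ to $p$ has norm $O(p_0)$ in the adjoint representation. Conjugating with it in each fibre, we obtain for fixed $Y$
\[
\|dV(Y)^k\psi\|\le C\|P_0^k(1+\sS)^{2k}\psi\|\le C\|P_0^{2k}\psi\|^{1/2}\|(1+\sS)^{4k}\psi\|^{1/2},
\]
which is tame by Step 2.

A boost generator $\sK$ of $U$ is the sum of the strongly commuting generators of $V$ and of $U_0$. So $\|\sK^k\psi\|$ is tame for every $k$. The second fact above, now applied to $U$, shows that $\|\sN^5\psi\|$ is tame.
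\end{proof}

\subsection{Second quantization}

For a closed real subspace $L\subset\cH$, let $R(L)$ be the von Neumann algebra generated by the Weyl operators of $L$ on the Bose Fock space. The map $L\mapsto R(L)$ is injective, preserves spans and satisfies $R(L)'=R(L')$ \cite{Ar}. Put $\cA(O)=R(H(O))$. Let $\mathbf H$ be the Hamiltonian on Fock space, and consider
\[
\Xi_{\beta,O}:\cA(O)\ni A\longmapsto e^{-\beta\mathbf H}A\Omega .
\]
\textbf{Energy nuclearity} is the condition that for each $O$ there are $\beta_0$ and $n$ such that the nuclear norm of this map satisfies
\begin{equation}\label{eq:nuc}
\|\Xi_{\beta,O}\|_1\le e^{(\beta_0/\beta)^n},\qquad0<\beta\le1 .
\end{equation}
For a local net in an irreducible vacuum representation, \eqref{eq:nuc} implies the \textbf{split property} \cite{BDF}: for double cones with $\overline{O_1}\subset O_2$, there is a type I factor between $\cA(O_1)$ and $\cA(O_2)$.

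We also use the following result \cite[Theorem 2.1]{BuWi}. Let $\mathsf c$ be a conjugation commuting with a positive one-particle Hamiltonian $\omega$. Let $\cL_\pm$ be $\mathsf c$-invariant closed complex subspaces, with projections $E_\pm$, and put $L=(1+\mathsf c)\cL_++(1-\mathsf c)\cL_-$. Suppose that $E_\pm e^{-\beta\omega}$ are of trace class and have norm less than $1$. Then the map $R(L)\ni A\mapsto e^{-\beta\mathbf H}A\Omega$ has nuclear norm at most
\[
\prod_\pm\det(1-|E_\pm e^{-\beta\omega}|)^{-2}.
\]

\begin{theorem}\label{thm:C}
$\cA$ is a local, $\tP$-covariant net of von Neumann algebras with positive energy, a mass gap and a unique vacuum, which is cyclic for every double cone. It satisfies energy nuclearity and the split property. It violates wedge duality, modular covariance and the B-W property.
\end{theorem}
\begin{proof}
The first sentence follows from Proposition \ref{prop:net}.

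For nuclearity we double the one-particle space in order to have a conjugation, following \cite{LS}. On $\cH\oplus\overline\cH$ put
\[
\mathsf c(\xi,\bar\eta)=(\eta,\bar\xi),\qquad\omega=P_0\oplus\overline{P_0}.
\]
Let $\cL_\pm$ be the closed complex span of the vectors $(\xi,\pm\bar\xi)$ with $\xi\in H(O)$. Then $L$ is the direct sum of $H(O)$ and its conjugate copy. The scalar product of $(\xi,\pm\bar\xi)$ and $(\eta,\pm\bar\eta)$ is $2\operatorname{Re}\langle\xi,\eta\rangle$. So $e^{-\beta\omega}E_\pm$ has the same singular values $\tau_j\le e^{-\beta}$ as the real linear map in Proposition \ref{prop:nuc}. Restricting to the first tensor factor of the doubled Fock space, we get
\[
\|\Xi_{\beta,O}\|_1\le\prod_j(1-\tau_j)^{-4}\le\exp\frac{4\sum_j\tau_j}{1-e^{-\beta}}\le\exp(C'\beta^{-N-1}).
\]
This is \eqref{eq:nuc}, and the split property follows.

By Proposition \ref{prop:net}, the algebra generated by the $\cA(O)$ with $O\subset W$ is $\cA(W)=R(H(W))$, and $\cA(W')\neq\cA(W)'$. Under modular covariance, the subalgebra $\cA(W')\subset\cA(W)'$ would be invariant under the modular group. It has $\Omega$ as a cyclic vector, so Takesaki's theorem would make the two algebras equal. Hence modular covariance fails, and so does B-W.
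\end{proof}

Different choices of $V$ give the following. Parts (b) and (c) transfer the mechanisms of Streater \cite{St} and of Oksak and Todorov \cite{OT} to split nets.

\begin{corollary}\label{cor:C}
There are nets with all the properties in the first two sentences of Theorem \ref{thm:C} which show any one of the following features.
\begin{itemize}
\item[(a)] The one-particle representation is $\bigoplus_{s=0,1,2,\dots}U_{1,s}$, and B-W fails.
\item[(b)] Spacelike separated algebras commute, but all particles have half-integer spin.
\item[(c)] There is a gauge group $\mathrm U(1)$, with a scalar particle of charge $-1$ and none of charge $+1$. Hence there is no PCT operator, that is, no anti-unitary which commutes with the gauge and Lorentz transformations and maps $U(a)$ to $U(-a)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), take a spherical principal series representation. It commutes with a conjugation and contains each integer spin once. For (b), take $V=V_1\oplus\overline{V_1}$, where $V_1$ is a principal series representation with $V_1(-1)=-1$.

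For (c), take the integer spin Majorana representation \cite{Ma,OT}. It is irreducible and contains each integer spin once. It carries a four-vector of symmetric operators $\gamma^\mu$ which preserve the analytic vectors and satisfy $p\cdot\gamma=\sS(p)+\frac12$ on $\Omega_1$. Let $K$ be its Hilbert space regarded as a real space, let $\mathsf j$ be the original multiplication by $i$, and let $\cK$ be the complexification of $K$. The group $e^{\alpha\mathsf j}$ is a gauge group of the net $H$, with charge $Q=-i\mathsf j$. The operator
\[
\mathsf D=Q\,p\cdot\gamma-\tfrac12=Q(\sS+\tfrac12)-\tfrac12
\]
commutes with $U$ and $Q$. It is a polynomial in $ip$ whose coefficients preserve $K^\omega$. So the vectors $T\mathsf D(v\otimes\hat f)$ generate a covariant, gauge invariant subnet of $H$.

The kernel of $\mathsf D$ is the subspace where $Q=1$ and $\sS=0$. As in Proposition \ref{prop:net}, the subnet is cyclic on double cones in $\iota(\ker\mathsf D)^\perp$. The bound \eqref{eq:nuc} passes to its second quantization. An anti-unitary as in (c) would preserve mass and spin and reverse the charge, which is impossible.
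\end{proof}

\section{Outlook}

For nets cyclic on a double cone, the only obstruction to B-W is that the modular group may fail to commute with the spin. Theorem \ref{thm:C} shows that the split property does not remove this obstruction. Corollary \ref{cor:C}(c) gives a negative answer to the question of \cite{BY}, with nuclearity understood as \eqref{eq:nuc} and PCT as in that corollary. We leave three problems open.

First, our split nets violate wedge duality. We do not know whether the split property together with wedge duality implies B-W.

Second, we do not claim that $\log\|\Xi_{\beta,O}\|_1$ grows only like the volume of $O$, as is required in the original condition of \cite{BuWi}. One expects such a bound to exclude infinitely many spins at one mass. Whether it implies B-W for interacting nets is not decided here.

Third, for massless representations with unbounded helicities or infinite spin, our proof of Theorem \ref{thm:A} uses localization in double cones. We do not know whether regularity is enough in that case.

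\end{document}
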